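\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\q}{\bm{q}}
\newcommand{\av}[1]{\langle #1\rangle_n}

\title{Tight Guarantees for Static Pricing of Reusable Resources\\ without Poisson Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm rents out $C$ identical units to several classes of customers with regular valuations and general service times, and a customer who finds every unit busy is lost. Elmachtoub and Shi showed that, under Poisson arrivals, one fixed price per class earns at least $15/19$ of the optimal dynamic revenue. Their proof rests on the Erlang formula, which is unavailable for other arrival processes.

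We remove the Poisson assumption. When customers arrive according to an arbitrary renewal process, the worst-case ratio of static to dynamic revenue is exactly $1-(1-1/C)^C$, which exceeds $1-1/e$ for every $C$. In discrete time, with at most one arrival per period and general service times, the ratio is exactly the Poisson one for every $C$, so the constant $15/19$ survives. No renewal process with finite mean interarrival time has a better ratio. With discounted revenue the exact ratio is $1-(1-1/C)^C$, even for Poisson arrivals. In each case the prices come from one concave program. The main tools are two bounds on the blocking probability of a loss system that hold for all service time distributions.
\end{abstract}

\section{Introduction}

A rental car, a cloud server, or a repairable spare part is sold many times, because it returns to the firm after each use. The revenue-maximizing price for such a resource depends on how many units are out and on how long each has been away. Such a policy is hard to compute and to operate, so it is useful to know how much is lost by posting a fixed price. \citet{ES23}, extending \citet{BES22}, give a universal answer. For any number of customer classes with regular valuations and any service time distributions, static pricing earns at least a fraction
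\[
G(C):=1-\frac{(C-1)^C/C!}{\sum_{i=0}^C (C-1)^i/i!}\ \ge\ \frac{15}{19}
\]
of the optimal dynamic revenue. \citet{ES26} show that $G(C)$ cannot be improved.

These results make no assumption on service times, but they do assume Poisson arrivals, and they use this twice. First, arriving customers see time averages, which lets Little's law constrain the optimal policy. Second, blocking under a static price is given by the Erlang formula whatever the service time distribution. Both properties fail when demand comes in bursts. The second also fails when time is divided into periods with at most one arrival each, a standard model in revenue management.

We study the same pricing problem with independent interarrival times drawn from an arbitrary distribution. Our contributions are listed below and in Table~\ref{tab:main}.
\begin{enumerate}
\item For renewal arrivals, multiple classes, and general service times, the worst-case ratio of static to fully dynamic revenue is exactly
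\[
H(C):=1-\Bigl(1-\frac1C\Bigr)^C\ >\ 1-\frac1e .
\]
The worst case is approached with one class, gamma interarrival times, and exponential service times.
\item In discrete time the ratio is exactly $G(C)$, again for multiple classes and general service times. The same is true for new-better-than-used (NBU) interarrival times when all classes share an exponential service time. No interarrival distribution with finite mean has a ratio above $G(C)$.
\item For any positive discount rate the ratio is exactly $H(C)$, even if arrivals are Poisson.
\item The $C/(2C-1)$ guarantee of \citet{ES23} for irregular valuations holds for every renewal process. On the other hand, no constant guarantee is possible if the interarrival times are merely exchangeable.
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|c|l}
Arrivals & Service times & Objective & Exact ratio & Reference\\ \hline\hline
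Poisson & general & average & $G(C)\ge 15/19$ & \citet{ES23,ES26}\\ \hline
any renewal & general & average & $H(C)>1-1/e$ & Theorem~\ref{thm:renewal}\\ \hline
discrete time & general & average & $G(C)\ge15/19$ & Theorem~\ref{thm:discrete}\\ \hline
NBU renewal & one exponential & average & $G(C)\ge15/19$ & Theorem~\ref{thm:discrete}\\ \hline
any renewal & general & discounted & $H(C)>1-1/e$ & Theorem~\ref{thm:discount}
\end{tabular}
\caption{Worst-case ratio of static to fully dynamic revenue with multiple classes and regular valuations.}\label{tab:main}
\end{table}

The starting point of the proofs is to measure a service not by its duration but by the number of later customers who arrive during it. Let $\rho$ be the offered load in these units. We show that a static policy blocks at most a fraction $(\rho/(1+\rho))^C$ of the customers under any renewal process, and at most the Erlang fraction in discrete time. Evaluating these two bounds at $\rho=C-1$ gives $H(C)$ and $G(C)$.

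\subsection{Literature Review}

\textit{Static pricing for reusable resources.} \citet{PT00} prove that static prices are asymptotically optimal in large loss systems, and \citet{LR10} obtain a universal guarantee from a fluid relaxation. \citet{BES22} prove the $15/19$ guarantee for one class with exponential service times. They introduce the idea of averaging the optimal policy over the states in which a unit is free, which we use in Lemma~\ref{lem:relax}. \citet{ES23} combine that idea with Little's law to obtain $G(C)$. \citet{ES26} extend the guarantee to vehicle sharing networks and prove that it is tight for the optimal static policy. Our relaxation adapts the capacity constraint in these two papers, and our tight instances use their valuation distribution. \citet{BMZ23} show that two prices improve on the asymptotic loss of one. All of these papers assume Poisson arrivals.

\textit{Other arrival processes.} The closest work is \citet{KSMP22}, who study one class with renewal arrivals and exponential service times. They compute optimal dynamic prices and give instance-dependent bounds for a fixed price. We are not aware of an earlier universal guarantee in their model. In discrete time, \citet{RST20} obtain half of the optimal revenue in a more general nonstationary model, using a dynamic policy.

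\textit{Loss systems.} For renewal arrivals and exponential service times, the blocking probability is given by the Palm--Tak\'acs formula, which is derived through binomial moments \citep{Tak62}. Our Lemma~\ref{lem:geo} turns that recursion into an inequality valid for all service times. Our Lemma~\ref{lem:erlang} compares a first-in-first-out station in a closed network with a processor-sharing station. This way of bounding throughput is due to \citet{RS92}; we give a direct coupling for the case we need.

\section{Model and Preliminaries}\label{sec:model}

The firm owns $C$ units, all free at time $0$. Customer $n$ arrives at time $T_n=A_1+\dots+A_n$, where the $A_n$ are i.i.d.\ copies of a nonnegative random variable $A$ with $\Prob(A>0)>0$. Simultaneous arrivals are handled in the order of their indices. A customer belongs to class $j\in[M]$ with probability $\pi_j$. Given the class, her valuation has distribution $F_j$, and her service time is independent of her valuation and has a class-dependent distribution with finite mean. These data are i.i.d.\ across customers and independent of the arrival times. Customer $n$ is served if a unit is free and her valuation is at least the price. She then holds a unit during $[T_n,T_n+S_n)$, where $S_n$ is her service time. If $A$ is exponential, this is the model of \citet{ES23}.

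We describe a price by the purchase probability $q\in[0,1]$ that it induces, and write $r_j(q)=qF_j^{-1}(1-q)$ for the expected revenue from a class $j$ customer who finds a free unit. Regularity of $F_j$ means that $r_j$ is concave. As in \citet{ES23}, we set $r_j(0)=\lim_{q\downarrow0}r_j(q)$. This convention is harmless, because our lower bounds are continuous in the purchase probabilities and the dynamic policy in our tight instances uses only positive ones. The lower bounds use only that each $r_j$ is concave, continuous, and nonnegative, so they also apply to objectives such as welfare.

Let $K_m:=|\{n>m:T_n<T_m+S_m\}|$ be the number of later customers who would find customer $m$ in service if she were served. Let $w_j$ be the mean of $K_m$ given that $m$ is in class $j$. It is finite because the renewal function grows at most linearly. For $\q\in[0,1]^M$ define
\[
r(\q):=\sum_{j=1}^M\pi_j r_j(q_j),\qquad \rho(\q):=\sum_{j=1}^M\pi_j q_j w_j .
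\]
We call $\rho(\q)$ the \emph{load}. For Poisson arrivals it is the usual offered load.

Let $\mathcal H_n$ be the information consisting of $T_1,\dots,T_n$, all data of customers $1,\dots,n-1$, and the firm's own randomization. A \emph{fully dynamic} policy chooses an $\mathcal H_n$-measurable vector $\q_n$ and offers customer $n$ the price that $\q_n$ assigns to her class. It may therefore even know when the ongoing services will end. A \emph{static} policy uses the same $\q$ for every customer.

Let $N_n$ be the number of busy units that customer $n$ finds, let $I_n:=\mathbf 1\{N_n<C\}$, and let $Y_n$ indicate that she is served. Her data and the later interarrival times are independent of $\mathcal H_n$. Hence her expected payment given $\mathcal H_n$ is $I_nr(\q_n)$, and
\begin{equation}\label{eq:cond}
\E[Y_nK_n\mid\mathcal H_n]=I_n\,\rho(\q_n).
\end{equation}
For a sequence of random variables $(X_m)$, write $\av{X}:=\frac1n\sum_{m=1}^n\E X_m$. The service level is $\alpha_n:=\av{I}$, the blocking probability is $B_n:=1-\alpha_n$, and the revenue of a policy is
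\[
\R:=\liminf_{n\to\infty}\av{I\,r(\q)} .
\]
If $\E A<\infty$, the elementary renewal theorem shows that revenue per unit time is $\R/\E A$, so ratios are the same on both scales. All our bounds remain true with $\limsup$ in place of $\liminf$. We write $\R^{\q}$ for the revenue of the static policy $\q$. We write $\R^{sta*}$ and $\R^*$ for the suprema over static and fully dynamic policies, and we assume $\R^*>0$. Let $\Omega(C)$ be the family of all instances with $C$ units and regular valuations.

The following form of Little's law holds at arrival instants.

\begin{lemma}\label{lem:little}
Under every policy, $0\le\av{I\rho(\q)}-\av{N}\le\epsilon_n$, where $\epsilon_n:=\frac1n\sum_{l=0}^{n-1}\E(K_1-l)^+\to0$.
\end{lemma}
\begin{proof}
Counting the pairs in which one customer finds another in service gives $\sum_{m\le n}N_m=\sum_{m\le n}Y_m\min\{K_m,n-m\}$. This falls short of $\sum_{m\le n}Y_mK_m$ by at most $\sum_{m\le n}(K_m-(n-m))^+$. Take expectations and use \eqref{eq:cond}. Finally, $\epsilon_n\to0$ because $\E K_1<\infty$.
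\end{proof}

\section{Renewal Arrivals and Regular Valuations}\label{sec:renewal}

\textbf{Static Policy Construction.} Let $\q^\circ$ attain the maximum in
\begin{equation}\label{eq:relax}
\mathcal U:=\max_{\q\in[0,1]^M}\ r(\q)\min\Bigl\{1,\frac{C}{1+\rho(\q)}\Bigr\}.
\end{equation}
The substitution $\bm x=\alpha\q$ turns \eqref{eq:relax} into the concave program
\[
\max\{\alpha\, r(\bm x/\alpha):\ 0\le x_j\le\alpha\le1,\ \ \alpha+\rho(\bm x)\le C\}.
\]
Thus $\q^\circ$ can be computed without knowing the optimal dynamic policy. It depends on the arrival process and the service times only through $w_1,\dots,w_M$.

\begin{lemma}\label{lem:relax}
For every instance in $\Omega(C)$, we have $\R^*\le\mathcal U$.
\end{lemma}
\begin{proof}
Fix a policy and $n$. We have $\alpha_n>0$, since the first customer finds a free unit. Let $\tilde\q:=\av{I\q}/\alpha_n$. By Jensen's inequality, $\av{Ir(\q)}\le\alpha_nr(\tilde\q)$. Since $N_m\le C-I_m$, Lemma~\ref{lem:little} gives $\alpha_n\rho(\tilde\q)\le C-\alpha_n+\epsilon_n$. Therefore $\alpha_n\le\min\{1,(C+\epsilon_n)/(1+\rho(\tilde\q))\}$, and $\av{Ir(\q)}\le(1+\epsilon_n/C)\,\mathcal U$.
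\end{proof}

\noindent\textbf{Main Result.} The policy $\q^\circ$ attains the best possible guarantee.

\begin{theorem}\label{thm:renewal}
Consider the multi-class system with regular valuations, general service times, and renewal arrivals. For every $C\ge1$,
\[
\inf_{\Omega(C)}\frac{\R^{sta*}}{\R^*}=\inf_{\Omega(C)}\frac{\R^{\q^\circ}}{\R^*}=H(C)=1-\Bigl(1-\frac1C\Bigr)^C>1-\frac1e .
\]
The infima do not change if we allow only one class, gamma interarrival times, and exponential service times.
\end{theorem}

\noindent\textbf{Comparison to Prior Results.} For $C=2,3,4,10$, the values of $H(C)$ are $0.750$, $0.704$, $0.684$, $0.651$, and those of $G(C)$ are $0.800$, $0.789$, $0.794$, $0.832$. While $G(C)\to1$, the sequence $H(C)$ decreases to $1-1/e$. Static pricing is therefore not asymptotically optimal uniformly over arrival processes. In the worst case, demand comes in bursts that are short compared with a service and contain a roughly geometric number of customers. A dynamic policy sells $C-1$ units at the start of a burst and holds the last for a high valuation. Under a fixed price the number of buyers in a burst is geometric, and its relative spread does not shrink as $C$ grows.

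\subsection{Proof of Theorem~\ref{thm:renewal}}

We work with two blocking functions,
\[
\beta_R(\rho):=\Bigl(\frac{\rho}{1+\rho}\Bigr)^C,\qquad \beta_E(\rho):=\frac{\rho^C/C!}{\sum_{i=0}^C\rho^i/i!}.
\]
The second is the Erlang formula and is needed in Section~\ref{sec:discrete}. Note that $H(C)=1-\beta_R(C-1)$ and $G(C)=1-\beta_E(C-1)$. For $\rho>0$,
\begin{equation}\label{eq:recip}
\frac1{\beta_R(\rho)}=\sum_{k=0}^C\binom Ck\rho^{-k},\qquad \frac1{\beta_E(\rho)}=\sum_{k=0}^C\binom Ck k!\,\rho^{-k}.
\end{equation}
The key step is a bound on blocking that depends on the instance only through the load.

\begin{lemma}\label{lem:geo}
For every renewal process, every static policy $\q$, and every $n$, we have $B_n\le\beta_R(\rho(\q))$.
\end{lemma}
\begin{proof}
Write $\rho=\rho(\q)$ and $b_k:=\av{\binom Nk}$, so that $b_0=1$ and $b_C=B_n$. Fix $1\le k\le C$. The sum $\sum_{l\le n}\binom{N_l}k$ counts pairs consisting of a customer $l\le n$ and a set of $k$ customers whom $l$ finds in service.

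Group these pairs by the member $m$ of the set who arrived last. Customer $m$ was served. The other $k-1$ members arrived before $m$ and are still in service when $l$ arrives, so they are among the $N_m$ customers whom $m$ found. Moreover, $l$ is one of the $K_m$ customers who arrive during the service of $m$. Hence
\begin{equation}\label{eq:count}
\sum_{l\le n}\binom{N_l}{k}\le\sum_{m\le n}\binom{N_m}{k-1}Y_mK_m .
\end{equation}
Since $N_m$ is $\mathcal H_m$-measurable, \eqref{eq:cond} gives
\begin{equation}\label{eq:rec}
b_k\le\rho\,\Bigl\langle I\binom N{k-1}\Bigr\rangle_n=\rho\Bigl(b_{k-1}-\binom C{k-1}B_n\Bigr).
\end{equation}
If $\rho=0$, then $b_1=0$ and so $B_n=0$. Otherwise, divide \eqref{eq:rec} by $\rho^k$ and sum over $k=1,\dots,C$. The terms $b_1,\dots,b_{C-1}$ cancel, leaving
\[
\rho^{-C}B_n\le1-B_n\sum_{k=0}^{C-1}\binom Ck\rho^{-k}.
\]
By \eqref{eq:recip}, this is the claim.
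\end{proof}

To pass from blocking to revenue we use the shape of the reciprocal service level. The proofs omitted from this section are in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:Q}
Let $\beta\in\{\beta_R,\beta_E\}$ and $Q:=1/(1-\beta)$. Then $Q$ is convex on $[0,\infty)$, $Q(0)=1$, and $0<Q'(\rho)\le1/C$ for all $\rho>0$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $\beta\in\{\beta_R,\beta_E\}$. If $\limsup_nB_n\le\beta(\rho(\q^\circ))$ under the policy $\q^\circ$, then $\R^{\q^\circ}\ge(1-\beta(C-1))\,\R^*$.
\end{lemma}
\begin{proof}
Let $\rho=\rho(\q^\circ)$. By hypothesis, $r(\q^\circ)\le Q(\rho)\R^{\q^\circ}$. Lemma~\ref{lem:relax} then gives
\[
\R^*\le Q(\rho)\min\{1,C/(1+\rho)\}\,\R^{\q^\circ}.
\]
We show that the factor on the right is at most $Q(C-1)$. For $\rho\le C-1$ this holds because $Q$ is increasing. For $\rho>C-1$, the bounds $Q'\le1/C$ and $Q\ge1$ give
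\[
Q(\rho)\le Q(C-1)+\frac{\rho-(C-1)}C\le Q(C-1)\,\frac{1+\rho}C .\qedhere
\]
\end{proof}

Lemmas~\ref{lem:geo} and~\ref{lem:transfer} show that $\R^{sta*}\ge\R^{\q^\circ}\ge H(C)\R^*$. This settles the case $C=1$, where $H(1)=1$.

For the matching upper bound, suppose that all service times are exponential with rate $\mu$, and define
\[
\phi(s):=\E e^{-sA},\qquad u_i:=\frac{\phi(i\mu)}{1-\phi(i\mu)}\quad(i\ge1).
\]
Then $w_j=u_1$ for every class. The next lemma is the Palm--Tak\'acs formula. We include a proof because we also need its discounted version.

\begin{lemma}\label{lem:takacs}
If all service times are exponential with rate $\mu$, then under a static policy with load $\rho>0$,
\[
\lim_{n\to\infty}\frac1{B_n}=\sum_{k=0}^C\binom Ck\rho^{-k}\prod_{i=1}^k\frac{u_1}{u_i}.
\]
\end{lemma}

By \eqref{eq:recip}, blocking is close to $\beta_R$ when $u_1/u_i\approx1$, and close to $\beta_E$ when $u_1/u_i\approx i$. In either case, the tangent to $Q$ at $C-1$ defines a valuation distribution for which no static price does better than our guarantee.

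\begin{lemma}\label{lem:tight}
Let $C\ge2$ and $0<\epsilon<1/C$. Take either $\beta=\beta_R$ and $c_i=1$, or $\beta=\beta_E$ and $c_i=i$. Suppose that $A$ and $\mu$ satisfy $u_1\ge1/\epsilon$ and $u_1/u_i\le(1+\epsilon)c_i$ for all $i\le C$. Then there is a regular valuation distribution for which the one-class instance satisfies
\[
\frac{\R^{sta*}}{\R^*}\le\frac{1+\epsilon}{1-C\epsilon}\,\bigl(1-\beta(C-1)\bigr).
\]
\end{lemma}

Now let $A$ be gamma with shape $t^{-2}$ and scale $1$, and let $\mu=e^t$. Then $1/u_i=(1+ie^t)^{1/t^2}-1$, so $u_i/t\to1$ as $t\to\infty$ for each fixed $i$. For every $\epsilon$, the hypotheses of Lemma~\ref{lem:tight} hold with $\beta=\beta_R$ once $t$ is large. Letting $\epsilon\to0$ completes the proof of Theorem~\ref{thm:renewal}. \qed

\section{Discrete Time and Other Regular Arrivals}\label{sec:discrete}

The gap between $H(C)$ and $G(C)$ arises from arrivals that are burstier than Poisson. We now turn to arrivals that are more evenly spaced.

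In the \emph{discrete-time} model, $A\equiv1$. A period without a customer is represented by a class with $r_j\equiv0$ and zero service time. Thus each period independently brings at most one customer, and service times are arbitrary. We also consider NBU interarrival times, defined by $\Prob(A>s+t)\le\Prob(A>s)\Prob(A>t)$ for all $s,t\ge0$. Examples are the Erlang and uniform distributions and all others with an increasing hazard rate.

\medskip
\noindent\textbf{Main Result.} The policy $\q^\circ$ is again best possible in the worst case.

\begin{theorem}\label{thm:discrete}
Let $\Omega'\subset\Omega(C)$ be any one of the following families, with any number of classes:
\begin{enumerate}
\item[(i)] discrete time and general service times;
\item[(ii)] Poisson arrivals and general service times;
\item[(iii)] a given NBU interarrival distribution, and exponential service times with a rate common to all classes.
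\end{enumerate}
Then
\[
\inf_{\Omega'}\frac{\R^{sta*}}{\R^*}=\inf_{\Omega'}\frac{\R^{\q^\circ}}{\R^*}=G(C)\ge\frac{15}{19}.
\]
Moreover, for every interarrival distribution with finite mean, the infimum of $\R^{sta*}/\R^*$ over instances with that distribution is at most $G(C)$.
\end{theorem}

\noindent\textbf{Comparison to Prior Results.} The value of the infimum in case (ii), and the inequality $G(C)\ge15/19$, are due to \citet{ES23,ES26}. Cases (i) and (iii) are new. The Poisson model is the limit of case (i) as the periods become short. For periods of positive length, however, blocking depends on the whole service time distribution, so the earlier proof does not apply.

\subsection{Proof of Theorem~\ref{thm:discrete}}

The main step is to show that the Erlang formula, although no longer exact, is still an upper bound.

\begin{lemma}\label{lem:erlang}
In discrete time, every static policy $\q$ satisfies $\limsup_nB_n\le\beta_E(\rho(\q))$.
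\end{lemma}
\begin{proof}
We view the free units as a queue that is served at the rate of one unit per period, and we compare this queue with a processor-sharing server.

\emph{Step 1: the pricing system.} Let $t_1<t_2<\cdots$ be the customers who find a free unit, and let $X_i:=Y_{t_i}K_{t_i}$. In particular, $X_i=0$ if customer $t_i$ declines to buy. In discrete time $K_n$ is a function of $S_n$ alone, and whether $n$ finds a free unit is determined by earlier customers. Hence the $X_i$ are i.i.d.\ with mean $\rho=\rho(\q)$.

Let $a_i$ be the $i$th smallest entry of the list consisting of $C$ ones and the numbers $t_l+X_l+1$ for $l<i$. A customer $n$ with $t_{i-1}<n\le t_i$ finds $|\{l<i:t_l+X_l\ge n\}|$ busy units, where $t_0:=0$. This number is less than $C$ exactly when $a_i\le n$. Therefore $t_i=\max\{t_{i-1}+1,a_i\}$. Since $a_1=1$, it follows that
\begin{equation}\label{eq:fifo}
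t_i=\max_{m\le i}\,\{a_m+i-m\}.
\end{equation}

\emph{Step 2: the comparison network.} Fix $\epsilon>0$. Let $C$ units circulate between a processor-sharing server of speed one and a delay station. A visit to the server requires $1+\epsilon Z$ units of work, and a delay lasts $X+\epsilon Z'$. Here $Z$ and $Z'$ are standard exponentials, $X$ is distributed as $X_1$, and all these variables are independent across visits. By Fact~2 in Appendix~\ref{app:facts}, this network has a stationary version in which the server completes visits at rate
\[
\theta_\epsilon:=\frac{1}{1+\epsilon}\Bigl(1-\beta_E\Bigl(\frac{\rho+\epsilon}{1+\epsilon}\Bigr)\Bigr).
\]

Call a visit to the server \emph{new} if it begins after time $0$. Let $a'_1\le a'_2\le\cdots$ be the starting times of the new visits, and let $s_1\le s_2\le\cdots$ be their completion times. Delays are drawn independently as they are needed. We may therefore couple the two systems by letting the delay that begins at $s_i$ be $X_i+\epsilon Z'_i$, with the same $X_i$ as in Step 1.

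Let $m\le i$. At least $i$ new visits are complete at time $s_i$, and at most $m-1$ of them began before $a'_m$. Each of the others received at least one unit of work during $[a'_m,s_i]$. Hence
\begin{equation}\label{eq:ps}
s_i\ge a'_m+i-m+1\qquad(m\le i).
\end{equation}
In particular $s_m>a'_m$, so a visit that follows the $m$th or a later completion begins after $a'_m$. Thus $a'_m$ is the $m$th smallest entry of the list consisting of the $C$ positive times at which the units begin their first new visits and the numbers $s_l+X_l+\epsilon Z'_l$ for $l<m$.

\emph{Step 3: comparison.} We prove $t_i\le s_i$ by induction on $i$. Suppose that $t_l\le s_l$ for all $l<i$. For each $m\le i$, comparing the two lists entry by entry gives $a_m\le a'_m+1$. Then \eqref{eq:fifo} and \eqref{eq:ps} give $t_i\le s_i$.

It follows that $\sum_{m\le n}I_m$ is at least the number of new visits completed by time $n$. At most $C$ completed visits are not new, so $n\alpha_n\ge n\theta_\epsilon-C$. Let $n\to\infty$ and then $\epsilon\to0$.
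\end{proof}

We now check the hypothesis of Lemma~\ref{lem:transfer} with $\beta=\beta_E$. In case (i) it is Lemma~\ref{lem:erlang}, and in case (ii) it is Fact~1 in Appendix~\ref{app:facts}.

In case (iii), let $U(t):=\sum_{n\ge1}\Prob(T_n\le t)$. By the NBU property, given the past at time $s$, the time to the next arrival is stochastically at most $A$. Hence $U(s+t)\ge U(s)+U(t)$. If $S$ is exponential with rate $\mu$, then $u_i=\E\,U(S/i)$, and superadditivity gives $u_1\ge iu_i$. Lemma~\ref{lem:takacs} and \eqref{eq:recip} now yield $\lim_nB_n\le\beta_E(\rho)$. Thus $\R^{\q^\circ}\ge G(C)\R^*$ in all three cases.

For the upper bound we may assume $C\ge2$. Fix any $A$ with finite mean; this covers the three families. Since $1-\phi(s)\sim s\,\E A$ as $s\to0$, we have $u_i\sim1/(i\mu\E A)$ as $\mu\to0$. For every $\epsilon$, the hypotheses of Lemma~\ref{lem:tight} hold with $\beta=\beta_E$ once $\mu$ is small. Letting $\epsilon\to0$ completes the proof of Theorem~\ref{thm:discrete}. \qed

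\section{Extensions and Limitations}\label{sec:ext}

\subsection{Discounted Revenue}

Fix a discount rate $\delta>0$, and let the objective be $\sum_m\E[e^{-\delta T_m}I_mr(\q_m)]$, starting from an empty system. Define $\q^\circ$ by \eqref{eq:relax}, with $w_j$ computed from the discounted count
\[
K_m^\delta:=\sum_{l>m}e^{-\delta(T_l-T_m)}\mathbf 1\{T_l<T_m+S_m\}.
\]

\begin{theorem}\label{thm:discount}
For every $\delta>0$ and $C\ge1$, the policy $\q^\circ$ earns at least $H(C)$ times the optimal discounted revenue on every instance in $\Omega(C)$. No static policy has a better guarantee, even with Poisson arrivals, one class, and exponential service times.
\end{theorem}
\begin{proof}
Replace $K_m$ by $K_m^\delta$, and replace $\av{X}$ by the weighted average
\[
\langle X\rangle:=\sum_m\E[e^{-\delta T_m}X_m]\Big/\sum_m\E e^{-\delta T_m}.
\]
The objective is a constant multiple of $\langle Ir(\q)\rangle$. The weight $e^{-\delta T_m}$ is $\mathcal H_m$-measurable, and \eqref{eq:cond} still holds. Weighting each pair in the counting arguments by $e^{-\delta T_l}$, where $l$ is the later customer, gives
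\begin{align*}
\sum_le^{-\delta T_l}N_l&=\sum_me^{-\delta T_m}Y_mK_m^\delta,\\
\sum_le^{-\delta T_l}\binom{N_l}k&\le\sum_me^{-\delta T_m}\binom{N_m}{k-1}Y_mK_m^\delta .
\end{align*}
Thus Lemma~\ref{lem:little} holds with $\epsilon_n=0$, and \eqref{eq:rec} holds as well. The proofs of Lemmas~\ref{lem:relax}, \ref{lem:geo}, and~\ref{lem:transfer} then apply unchanged and give the guarantee.

With the same weights, the proofs of Lemmas~\ref{lem:takacs} and~\ref{lem:tight} apply with $u_i=\sum_{l\ge1}\phi(\delta+i\mu)^l$. For Poisson arrivals of rate $\Lambda$, this is $u_i=\Lambda/(\delta+i\mu)$. Taking $\mu=\epsilon\delta/C$ and $\Lambda=(\delta+\mu)/\epsilon$ meets the hypotheses of Lemma~\ref{lem:tight} with $\beta=\beta_R$.
\end{proof}

\subsection{Irregular Valuations}

We return to average revenue and allow any valuation distributions with bounded revenue per customer. If the firm may draw each price independently from a fixed class-dependent lottery, then $r_j$ is replaced by its concave envelope, and the results above apply. For deterministic prices, \citet[Theorem 5]{ES23} prove a tight guarantee of $C/(2C-1)$ under Poisson arrivals. Their argument extends once the Erlang formula is replaced by Lemma~\ref{lem:little}.

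\begin{proposition}\label{prop:irregular}
For every renewal process and arbitrary valuation distributions, deterministic static prices satisfy $\R^{sta*}\ge\frac{C}{2C-1}\R^*$.
\end{proposition}
\begin{proof}
Regard $r$ and $\rho$ as functions of the price vector. Under static prices, Lemma~\ref{lem:little} gives $CB_n\le\av N\le\rho(1-B_n)$, so $1-B_n\ge C/(C+\rho)$. Hence every price vector satisfies $r\le(1+\rho/C)\R^{sta*}$. Apply this to the prices chosen by any dynamic policy, and use Lemma~\ref{lem:little} with $N\le C-I$:
\[
\av{Ir}\le\Bigl(\alpha_n+\frac{C-\alpha_n+\epsilon_n}{C}\Bigr)\R^{sta*}\le\frac{2C-1+\epsilon_n}{C}\,\R^{sta*}.\qedhere
\]
\end{proof}

\subsection{Limitation under Dependent Interarrival Times}

The independence of the interarrival times cannot be weakened to stationarity, or even to exchangeability.

\begin{example}
Let $C=M=1$, let service times be exponential with mean one, and let $1-F(p)=p^{-2}$ for $p\ge1$, which is regular. Arrivals are Poisson with a rate $\Lambda$ that is drawn once: $\Lambda=4^k$ with probability $2^k/W$ for $k=1,\dots,L$, where $W=\sum_{k\le L}2^k$. Given $\Lambda$, the price $p\ge1$ earns $p/(p^2+\Lambda)$ per customer. Every static price therefore earns at most
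\[
\frac1W\sum_{k=1}^L\min\{p2^{-k},2^k/p\}\le\frac4W .
\]
By the law of large numbers, a dynamic policy can identify $k$ from the arrival times with only finitely many errors. Charging $2^k$, it earns $L/(2W)$. The ratio is at most $8/L$, which tends to zero. \qed
\end{example}

\section{Conclusion}

Static pricing does not need Poisson arrivals to perform well. Over all renewal processes its exact guarantee is $1-(1-1/C)^C$, and in discrete time it keeps the full guarantee $G(C)\ge15/19$. The same concave program supplies the prices in both cases.

One natural case remains open. For an NBU interarrival distribution and general service times, our results place the worst-case ratio between $H(C)$ and $G(C)$. We conjecture that it equals $G(C)$, but we have not proved this outside the cases of Theorem~\ref{thm:discrete}. By Lemma~\ref{lem:transfer}, it would suffice to extend Lemma~\ref{lem:erlang} to such arrivals. Other directions are a separate renewal stream for each class, and sharper ratios for a single class with monotone hazard rate valuations.

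\appendix
\section{Existing Results}\label{app:facts}

We use three known facts. Theorems~\ref{thm:renewal} and~\ref{thm:discount} do not depend on them.

\medskip\noindent\textbf{Fact 1} \citep{Sev57}. In a loss system with $C$ servers, Poisson arrivals, i.i.d.\ service times with finite mean, and offered load $\rho$, the long-run fraction of arrivals that find all servers busy is $\beta_E(\rho)$.

\medskip\noindent\textbf{Fact 2} \citep{BCMP75,Bar76,Zac07}. Let $C$ units circulate between a processor-sharing server of speed one and an infinite-server station. Suppose that work requirements and delays are independent, and that they have absolutely continuous distributions with finite means $m_1$ and $m_2$, respectively. The network has a stationary version in which the probability of $k$ units at the infinite-server station is proportional to $(m_2/m_1)^k/k!$ for $0\le k\le C$. In this version the server is busy with probability $1-\beta_E(m_2/m_1)$, and so it completes visits at rate $(1-\beta_E(m_2/m_1))/m_1$.

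\medskip\noindent\textbf{Fact 3} \citep{Har90}. For any number of servers, the product of $\rho$ and the Erlang blocking probability at load $\rho$ is convex in $\rho$.

\section{Proofs in Section~\ref{sec:renewal}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Clearly $Q(0)=1$. For $\beta=\beta_R$, put $x=\rho/(1+\rho)$, so that $dx/d\rho=(1-x)^2$. Then
\[
Q'(\rho)=\frac{Cx^{C-1}(1-x)^2}{(1-x^C)^2}=C\Biggl(\sum_{i=0}^{C-1}\cosh\Bigl(\bigl(i-\tfrac{C-1}2\bigr)\log x\Bigr)\Biggr)^{-2}.
\]
The sum is at least $C$ and is nonincreasing in $x\in(0,1)$. Hence $Q'$ is positive, nondecreasing, and at most $1/C$.

For $\beta=\beta_E$, we have
\[
Q(\rho)=1+\frac\rho C\cdot\frac{\rho^{C-1}/(C-1)!}{\sum_{i=0}^{C-1}\rho^i/i!}.
\]
This is convex by Fact 3, as observed by \citet[Theorem 4]{ES23}. Since $1<Q(\rho)\le1+\rho/C$ for all $\rho>0$, convexity gives $0<Q'(\rho)\le1/C$.
\end{proof}

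\begin{proof}[Proof of Lemma~\ref{lem:takacs}]
Let $q=\sum_j\pi_jq_j$, so that $\rho=qu_1$. Suppose that $m$ is served, and let $D$ be a set of $k-1$ customers whom $m$ finds in service. Let $K_{m,D}\le K_m$ be the number of later customers who find $m$ and all of $D$ still in service. The grouping that led to \eqref{eq:count} gives the identity
\[
\sum_{l\le n}\binom{N_l}k=\sum_{m\le n}Y_m\sum_D\min\{K_{m,D},n-m\}.
\]
Condition on the arrivals, purchases, and service completions up to the admission of $m$. Under a static policy, the $k$ remaining service times are then independent exponentials, and they are independent of the later interarrival times. So $K_{m,D}$ has conditional mean $\sum_{l\ge1}\phi(k\mu)^l=u_k$.

Dropping the truncation at $n-m$ changes the average by at most $2^C\epsilon_n$. In the notation of Lemma~\ref{lem:geo},
\[
b_k=qu_k\Bigl(b_{k-1}-\binom C{k-1}B_n\Bigr)+o(1).
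\]
Dividing by $\prod_{i\le k}(qu_i)$ and summing over $k=1,\dots,C$ gives
\[
B_n\sum_{k=0}^C\binom Ck\prod_{i=1}^k(qu_i)^{-1}=1+o(1).
\]
Substituting $q=\rho/u_1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Write $w=u_1$. Let $b:=Q'(C-1)$ and $a:=Q(C-1)-b(C-1)$. By Lemma~\ref{lem:Q}, we have $b>0$, $a\ge1/C$, and $a+b\rho\le Q(\rho)$ for all $\rho\ge0$. Take
\[
1-F(p)=\frac a{p-bw},\qquad p\ge a+bw .
\]
Then $r(q)=a+bwq=a+b\rho(q)$, so $F$ is regular.

\emph{Static policies.} Consider a static policy with load $\rho$, and put $\rho'=\rho/(1+\epsilon)$. By Lemma~\ref{lem:takacs}, \eqref{eq:recip}, and the hypothesis on $u_1/u_i$, its limiting blocking probability is at least $\beta(\rho')$. This also holds trivially when $\rho=0$. Its revenue is therefore at most
\[
\frac{a+b\rho}{Q(\rho')}\le(1+\epsilon)\frac{a+b\rho'}{Q(\rho')}\le1+\epsilon .
\]

\emph{A dynamic policy.} Set $q_m=1$ if $N_m\le C-2$, and $q_m=w^{-2}$ if $N_m=C-1$. When a customer is blocked, the most recently admitted customer still in service found exactly $C-1$ busy units. Hence \eqref{eq:cond} gives
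\[
B_n\le\av{\mathbf 1\{N=C-1\}YK}\le w^{-2}\cdot w\le\epsilon .
\]
By Lemma~\ref{lem:little},
\[
w\,\av{\mathbf 1\{N\le C-2\}}\le\av{I\rho(q)}\le C+\epsilon_n,
\]
and so $\av N\ge(C-1)\bigl(1-\epsilon(C+\epsilon_n)\bigr)$. Using Lemma~\ref{lem:little} once more,
\[
\av{Ir(q)}=a\alpha_n+b\av{I\rho(q)}\ge a(1-\epsilon)+b(C-1)\bigl(1-\epsilon(C+\epsilon_n)\bigr).
\]
Letting $n\to\infty$ gives $\R^*\ge(1-C\epsilon)\bigl(a+b(C-1)\bigr)=(1-C\epsilon)Q(C-1)$. Together with $\R^{sta*}\le1+\epsilon$, this proves the lemma.
\end{proof}

\end{document}
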